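\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hl}{(-\Delta)^{s}}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{The fractional Serrin theorem via midpoints of chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N\geq1$ and $s\in(0,1)$. We give a short proof of the theorem of Fall and Jarohs that a bounded open set $\Omega$, connected or not, is a ball if the problem
\[
\hl u=f(u)\ \text{ in }\Omega,\qquad u=0\ \text{ in }\R^N\setminus\Omega,\qquad (\partial_\eta)_s u=\text{const.}\ \text{ on }\partial\Omega
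\]
has a nonnegative solution $u\not\equiv0$, where $f$ is locally Lipschitz. Moving planes, Hopf's lemma and the corner lemma are replaced by one integral inequality for the midpoints of the chords of the sets $\{u>t\}$. A $C^{1,1}$ boundary suffices, and the hypothesis that $u/\dist(\cdot,\partial\Omega)^s$ be $C^1$ up to the boundary is not needed.
\end{abstract}

\section{Introduction}

Serrin \cite{S71} showed that balls are the only smooth bounded domains in which the solution of $-\Delta u=1$ with zero boundary values has constant normal derivative. His proof combines Alexandrov's moving planes with a refinement of Hopf's lemma at corners. Weinberger \cite{W71} found a shorter proof based on integral identities.

We consider the same question for the fractional Laplacian
\[
\hl u(x)=c_{N,s}\,P.V.\int_{\R^N}\frac{u(x)-u(y)}{|x-y|^{N+2s}}\,dy,\qquad s\in(0,1),
\]
where $c_{N,s}>0$ is chosen so that the symbol is $|\xi|^{2s}$. The problem reads
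\[
(\ast)\quad\left\{\begin{aligned}
\hl u&=1&&\text{in }\Omega,\\
u&=0&&\text{in }\R^N\setminus\Omega,\\
(\partial_\eta)_su&=c&&\text{on }\partial\Omega.
\end{aligned}\right.
\]
Here $c<0$ is a constant, $\eta$ is the outer unit normal, and
\[
(\partial_\eta)_su(x_0):=-\lim_{t\to0^+}t^{-s}\,u(x_0-t\eta(x_0)).
\]
We give a new proof of the following result, which is due to Fall and Jarohs \cite[Theorem 1.1]{FJ} under slightly stronger hypotheses (see Remark \ref{rem}).

\begin{thm}\label{main}
Let $\Omega\subset\R^N$, $N\geq1$, be a nonempty bounded open set with $C^{1,1}$ boundary. If $(\ast)$ has a solution $u\in C^s(\overline\Omega)$, then $\Omega$ is a ball $B_R(x_0)$, and in this ball
\[
u(x)=\gamma_{N,s}\bigl(R^2-|x-x_0|^2\bigr)^s,\qquad
\gamma_{N,s}=\frac{4^{-s}\Gamma(\frac N2)}{\Gamma(\frac N2+s)\Gamma(1+s)}.
\]
\end{thm}

The case $N=2$, $s=1/2$ goes back to Dalibard and G\'erard-Varet \cite{DGV}. The proof in \cite{FJ} follows Serrin's scheme. It requires weak and strong maximum principles for antisymmetric functions, a Hopf lemma, a corner lemma, an expansion of $u$ to order $1+s$ at the corner, and an argument for connectedness. Dipierro, Poggesi, Thompson and Valdinoci \cite{DPTV} keep this scheme and derive the two boundary lemmas from a single barrier, computed with hypergeometric functions. Djitte and Minlend \cite{DM} avoid moving planes for convex $\Omega$ and certain power nonlinearities. They combine a Hadamard formula with continuous Steiner symmetrization, as Brock and Henrot \cite{BH} did in the local case.

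Our proof has two steps. Let $L_\e$ be the operator obtained from $\hl$ by smoothing its kernel at scale $\e$. Cut the sets $\{u>t\}$ into parallel chords, multiply the increment of $L_\e u$ along each chord by the midpoint of that chord, and integrate over all chords. The first step shows that the result controls the variance of the midpoints, uniformly in $\e$. The second step shows that $L_\e u$ is a function of $u$, up to a negligible error. Away from $\partial\Omega$ this follows from the equation, and near $\partial\Omega$ it follows from the overdetermined condition. Since $u$ takes the same value at both ends of a chord, the variance is zero, and $u$ is radial. No critical position has to be analysed and no barrier is constructed. The only substantial result that we quote is the standard regularity theory for the Dirichlet problem \cite{RS}.

The idea of the first step is not new. Our integral is formally the derivative of the energy along Brock's continuous Steiner symmetrization \cite{B00}. Its sign comes from the computation for two intervals used by Carrillo, Hittmeir, Volzone and Yao \cite{CHVY} for interaction energies, and by Delgadino and Vaughan \cite{DV} for fractional seminorms. The smoothed kernel is also familiar in this context, see e.g.\ \cite{DM}. We prove the inequality directly, without constructing any symmetrization. Our contribution is the second step, together with its extension in Section \ref{gen}. It brings in the boundary condition without differentiating with respect to the domain, so that convexity plays no role.

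The same argument gives the semilinear result \cite[Theorem 1.2]{FJ}.

\begin{thm}\label{main2}
Let $\Omega\subset\R^N$, $N\geq1$, be a bounded open set with $C^{1,1}$ boundary, let $c\in\R$, and let $f:\R\to\R$ be locally Lipschitz. Suppose that $u\in C^s(\overline\Omega)$ satisfies $u\geq0$, $u\not\equiv0$ and
\begin{equation}\label{prob}
\left\{\begin{aligned}
\hl u&=f(u)&&\text{in }\Omega,\\
u&=0&&\text{in }\R^N\setminus\Omega,\\
(\partial_\eta)_su&=c&&\text{on }\partial\Omega.
\end{aligned}\right.
\end{equation}
Then $\Omega$ is a ball and $u>0$ in $\Omega$.
\end{thm}

\begin{rem}\label{rem}
In the revised version of \cite{FJ}, both theorems are stated for $C^2$ boundaries and under the additional hypothesis $u/\dist(\cdot,\partial\Omega)^s\in C^1(\overline\Omega)$. That hypothesis is used at the corner, see also \cite{DPTV}. We only use the H\"older continuity of this quotient, which always holds.
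\end{rem}

Section \ref{defs} fixes the notation and recalls the regularity of solutions. The inequality for chords is proved in Section \ref{chords}, Theorem \ref{main} in Section \ref{proof}, and Theorem \ref{main2} in Section \ref{gen}.

\section{Definitions and Notation}\label{defs}

We write $x=(x_1,x')\in\R\times\R^{N-1}$, $r_+=\max\{r,0\}$ and $\delta(x)=\dist(x,\R^N\setminus\Omega)$. If $N=1$, the variable $x'$ is absent, and $\Omega$ is a finite union of intervals with disjoint closures. Constants $C$ may depend on $N,s,\Omega,f,u$, but not on the point or on the small parameters $\e$ and $\rho$. For $0<\e\leq1$ we put
\[
K(z)=c_{N,s}|z|^{-N-2s},\qquad k_\e(z)=c_{N,s}(\e^2+|z|^2)^{-\frac{N+2s}2},
\]
and
\[
L_\e u(x)=\int_{\R^N}\bigl(u(x)-u(x+z)\bigr)k_\e(z)\,dz=\|k_\e\|_{L^1}\,u(x)-k_\e*u(x).
\]

Solutions are understood in the usual weak sense in $H^s(\R^N)$. We use the following result of Ros-Oton and Serra \cite[Corollary 1.6]{RS}, with the exponents $\beta=1$ and $\beta=1+s$ in their notation. \emph{Let $\Omega$ be bounded and $C^{1,1}$, let $f$ be locally Lipschitz, and let $u$ be a bounded solution of the first two equations in \eqref{prob}. Then $u\in C^s(\R^N)\cap C^{1,s}_{loc}(\Omega)$, and there is $\alpha\in(0,1)$ such that, for $x\in\Omega$,}
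\begin{equation}\label{reg}
|\nabla u(x)|\leq C\delta(x)^{s-1},\qquad
[\nabla u]_{C^s(B_{\delta(x)/2}(x))}\leq \frac{C}{\delta(x)},\qquad
\frac u{\delta^s}\in C^\alpha(\overline\Omega).
\end{equation}
Their statement allows $f$ to depend on $x$. It can therefore be applied on each component of $\Omega$, the other components adding a smooth term to $f$. As $1+s>2s$, the equation holds pointwise in $\Omega$. The overdetermined condition says that $u/\delta^s=-c$ on $\partial\Omega$.

We need two elementary facts about $\delta$. First, $|\{0<\delta\leq r\}|\leq Cr$ for $r>0$, so summing over dyadic layers gives
\begin{equation}\label{layers}
\int_{\{0<\delta\leq r\}}\delta^{s-1}\,dx\leq Cr^s,\qquad
\int_{\{\delta\geq r\}}\delta^{s-2}\,dx\leq Cr^{s-1}.
\end{equation}
Second, if $x_0\in\partial\Omega$ and $\nu=-\eta(x_0)$, then
\begin{equation}\label{flat}
\bigl|\delta(x_0+\xi)-(\xi\cdot\nu)_+\bigr|\leq C\min\{|\xi|,|\xi|^2\}\qquad\text{for all }\xi\in\R^N.
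\end{equation}
Indeed, both terms on the left lie in $[0,|\xi|]$. Moreover, the inner and outer tangent balls of a fixed radius $r_0$ give $r_0-|\xi-r_0\nu|\leq\delta(x_0+\xi)\leq(|\xi+r_0\nu|-r_0)_+$, and $|\xi\pm r_0\nu|\leq r_0\pm\xi\cdot\nu+|\xi|^2/(2r_0)$.

\section{An inequality for chords of superlevel sets}\label{chords}

No equation is used in this section. Let $u\geq0$, $u\not\equiv0$, be a continuous function on $\R^N$ which vanishes outside a ball $B_{R_0}(0)$ and is $C^1$ in $\{u>0\}$, with $\nabla u$ integrable there. We place the origin at the barycenter of $u$, so that $\int_{\R^N} x\,u(x)\,dx=0$.

Given $x'\in\R^{N-1}$ and $t>0$, a \emph{chord} is a connected component $I=(a,b)$ of the set $\{x_1\in\R: u(x_1,x')>t\}$. We regard $I$ as a segment on the line $\R\times\{x'\}$ and abbreviate $h(a,x')$ to $h(a)$. Thus $u(a)=u(b)=t$. Let $m_I=(a+b)/2$, and define a measure $\mu$ on the chords by
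\[
\int F\,d\mu=\int_0^\infty\!\!\int_{\R^{N-1}}\sum_I F(I)\,dx'\,dt .
\]
Equivalently, one integrates $F(I)/|I|$ over the points $(x,t)$ with $0<t<u(x)$, where $I$ is the chord at level $t$ through $x$. Its endpoints are semicontinuous in $(x,t)$, so all integrands below are measurable.

Let $h$ be a bounded Borel function. The layer cake formula gives
\begin{equation}\label{cake}
\int_{\R^N}hu\,dx=\int\Bigl(\int_Ih\,dx_1\Bigr)d\mu(I).
\end{equation}
A point is an endpoint of at most two chords. Hence the one-dimensional area formula \cite{EG}, applied on each line, gives
\begin{equation}\label{area}
\int\bigl(|h(a)|+|h(b)|\bigr)\,d\mu\leq2\int_{\{u>0\}}|h|\,|\partial_1u|\,dx.
\end{equation}
In particular $\mu$ is finite. We define the linear functional
\[
\Lambda(h)=\int m_I\,\bigl(h(b)-h(a)\bigr)\,d\mu(I).
\]
By \eqref{area} and the equality $u(a)=u(b)$,
\begin{equation}\label{Lam}
|\Lambda(h)|\leq2R_0\int_{\{u>0\}}|h|\,|\nabla u|\,dx,\qquad\text{and}\qquad
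\Lambda(h)=0\ \text{ if $h$ is a function of $u$.}
\end{equation}

\begin{prop}[Chord inequality]\label{ineq}
There is $\kappa>0$ such that
\[
\Lambda(L_\e u)\geq\kappa\int|I|\,m_I^2\,d\mu(I)\qquad\text{for all }\e\in(0,1].
\]
\end{prop}

\begin{proof}
We have $-\partial_1k_\e(z)=z_1\omega(z)$, where $\omega(z)=(N+2s)c_{N,s}(\e^2+|z|^2)^{-(N+2s+2)/2}$. The function $\omega$ is radial, and $\omega\geq\omega_0$ in $B_{2R_0}(0)$ with $\omega_0>0$ independent of $\e$. For chords $I$ and $J$ on the lines $\R\times\{x'\}$ and $\R\times\{y'\}$, let
\[
F(I,J)=\int_I\int_J(x_1-y_1)\,\omega(x-y)\,dy_1\,dx_1=-F(J,I).
\]
Using $\Lambda(u)=0$ and then \eqref{cake}, we get
\begin{align*}
\Lambda(L_\e u)&=-\int m_I\int_I(\partial_1k_\e)*u\;dx_1\,d\mu(I)\\
&=\iint m_I\,F(I,J)\,d\mu(I)\,d\mu(J)=\frac12\iint(m_I-m_J)F(I,J)\,d\mu(I)\,d\mu(J).
\end{align*}
Suppose that $m_I\geq m_J$. The length $\phi(r)=|I\cap(J+r)|$ is a nonincreasing function of $|r-(m_I-m_J)|$, so $\phi(r)\geq\phi(-r)$ for $r>0$. Also, $\phi(r)>0$ implies $(r,x'-y')\in B_{2R_0}(0)$. Therefore
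\begin{align*}
F(I,J)&=\int_0^\infty r\,\omega(r,x'-y')\bigl(\phi(r)-\phi(-r)\bigr)\,dr
\geq\omega_0\int_0^\infty r\bigl(\phi(r)-\phi(-r)\bigr)\,dr\\
&=\omega_0\int_I\int_J(x_1-y_1)\,dy_1\,dx_1=\omega_0|I||J|(m_I-m_J).
\end{align*}
By antisymmetry, $(m_I-m_J)F(I,J)\geq\omega_0|I||J|(m_I-m_J)^2$ for all $I$ and $J$. By \eqref{cake}, we have $\int|I|\,d\mu=\|u\|_{L^1}$ and $\int|I|m_I\,d\mu=\int x_1u\,dx=0$. Expanding the square gives the claim with $\kappa=\omega_0\|u\|_{L^1}$.
\end{proof}

\begin{cor}\label{radial}
Suppose that $\liminf_{\e\to0}\Lambda(L_\e u)\leq0$ for every choice of the direction of the $x_1$-axis. Then $u$ is a nonincreasing function of $|x|$. In particular, $\{u>0\}$ is a ball centered at $0$.
\end{cor}

\begin{proof}
By Proposition \ref{ineq}, $m_I=0$ for $\mu$-a.e.\ chord. So for a.e.\ $(x',t)$ the set $\{x_1:u(x_1,x')>t\}$ is empty or an interval centered at $0$. Integrating in $t$, we see that $u(x_1,x')$ is a nonincreasing function of $|x_1|$ for a.e.\ $x'$, and by continuity for every $x'$. Now let $x\neq y$ and $|x|\leq|y|$, and take the $x_1$-axis parallel to $y-x$. Then $x'=y'$ and $|x_1|\leq|y_1|$, so $u(x)\geq u(y)$.
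\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Let $u\geq0$, $u\not\equiv0$, solve \eqref{prob}. We allow a general $f$ for use in the next section. By \eqref{reg} and \eqref{layers}, Section \ref{chords} applies to $u$ after a translation. Put $\sigma=|c|^{1/s}$ and
\[
g_\e(t)=\int_{\R^N}\Bigl(t-\bigl(t^{1/s}+\sigma z_1\bigr)_+^s\Bigr)k_\e(z)\,dz,\qquad t\geq0.
\]
For $c\neq0$, this is the value of $L_\e$ on the profile $|c|(x_1)_+^s$ at a point where the profile has height $t$. We call a family of Borel sets $A_\rho$ \emph{admissible} if there is $C_0\geq1$ such that
\[
\{0<\delta<\rho/C_0\}\subset A_\rho\subset\{0<\delta\leq C_0\rho\}\qquad\text{for all small }\rho>0.
\]

\begin{lemma}\label{layer}
Let $A_\rho$ be admissible and let $\e=\rho^{1+\alpha/4}$, with $\alpha$ as in \eqref{reg}. Then
\[
\int_\Omega\bigl|L_\e u-f(u)-g_\e(u)1_{A_\rho}\bigr|\,|\nabla u|\,dx\to0\qquad\text{as }\rho\to0.
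\]
\end{lemma}

The lemma is proved below. Together with \eqref{Lam} it shows that, for every direction of the $x_1$-axis,
\begin{equation}\label{key}
\Lambda(L_\e u)=\Lambda\bigl(g_\e(u)1_{A_\rho}\bigr)+o(1)\qquad\text{as }\rho\to0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
We have $u>0$ in $\Omega$. Otherwise $u$ would attain its minimum over $\R^N$ at a point of $\Omega$, and there $\hl u\leq0$. Since $c<0$, the continuous function $u/\delta^s$ is then positive on $\overline\Omega$. Hence the sets $A_\rho=\{0<u\leq\rho^s\}$ are admissible. For this choice $g_\e(u)1_{A_\rho}$ is a function of $u$, so $\Lambda(L_\e u)\to0$ by \eqref{Lam} and \eqref{key}. By Corollary \ref{radial}, $\Omega=\{u>0\}$ is a ball. The function displayed in the theorem solves the Dirichlet problem in this ball \cite{G61}, and it equals $u$ by uniqueness.
\end{proof}

\begin{proof}[Proof of Lemma \ref{layer}]
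We show that for all $x\in\Omega$ and $\e\in(0,1]$, with $d=\delta(x)$,
\begin{align}
|L_\e u(x)-f(u(x))|&\leq C\e^{1-s}d^{-1},\label{inner}\\
|L_\e u(x)-g_\e(u(x))|&\leq C\e^{-2s}(\e+d)^{s+s\alpha}.\label{outer}
\end{align}
These bounds imply the lemma. Use \eqref{inner} on $\Omega\setminus A_\rho$, and use \eqref{outer} and $|f(u)|\leq C$ on $A_\rho$. Since $|\nabla u|\leq C\delta^{s-1}$ and $\e\leq\rho$, \eqref{layers} bounds the integral in the lemma by
\[
C\e^{1-s}\rho^{s-1}+C\bigl(\e^{-2s}\rho^{s+s\alpha}+1\bigr)\rho^s
=C\bigl(\rho^{\alpha(1-s)/4}+\rho^{s\alpha/2}+\rho^s\bigr),
\]
which tends to zero.

\medskip\noindent\emph{Proof of \eqref{inner}.} For all $z\in\R^N$ we have
\[
|2u(x)-u(x+z)-u(x-z)|\leq C|z|^{1+s}d^{-1}.
\]
This follows from \eqref{reg} if $|z|<d/2$, and from $u\in C^s(\R^N)$ otherwise. The equation and a change of scale now give
\begin{align*}
|f(u(x))-L_\e u(x)|&=\frac12\Bigl|\int_{\R^N}\bigl(2u(x)-u(x+z)-u(x-z)\bigr)(K-k_\e)(z)\,dz\Bigr|\\
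&\leq C\e^{1-s}d^{-1}\int_{\R^N}|z|^{1+s}(K-k_1)(z)\,dz.
\end{align*}
The last integral is finite because $0\leq K-k_1\leq CK\min\{1,|z|^{-2}\}$.

\medskip\noindent\emph{Proof of \eqref{outer}.} Let $w=u^{1/s}$. The function $w/\delta=(u/\delta^s)^{1/s}$ belongs to $C^\alpha(\overline\Omega)$, and by the overdetermined condition it equals $\sigma$ on $\partial\Omega$. Hence $|w-\sigma\delta|\leq C\delta^{1+\alpha}$ in $\R^N$. Write $x=x_0+d\nu$, where $x_0$ is a nearest boundary point and $\nu=-\eta(x_0)$. By \eqref{flat},
\[
|w(x_0+\xi)-\sigma(\xi\cdot\nu)_+|\leq C|\xi|^{1+\alpha}\qquad\text{for all }\xi\in\R^N.
\]
Taking $\xi=d\nu+z$ and $\xi=d\nu$, we find
\[
\bigl|w(x+z)-(w(x)+\sigma z\cdot\nu)_+\bigr|\leq C(d+|z|)^{1+\alpha}\qquad\text{for all }z\in\R^N.
\]
As $k_\e$ is radial, we may replace $z_1$ by $z\cdot\nu$ in the definition of $g_\e$. Using $|p^s-q^s|\leq|p-q|^s$ for $p,q\geq0$, we obtain
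\begin{align*}
|L_\e u(x)-g_\e(u(x))|&\leq\int_{\R^N}\bigl|w(x+z)^s-(w(x)+\sigma z\cdot\nu)_+^s\bigr|\,k_\e(z)\,dz\\
&\leq C\e^{-2s}\int_{\R^N}(d+\e|z|)^{s+s\alpha}k_1(z)\,dz\leq C\e^{-2s}(\e+d)^{s+s\alpha},
\end{align*}
where the last step uses $s+s\alpha<2s$.
\end{proof}

\section{Generalization}\label{gen}

For a general $f$, the constant $c$ may vanish and $u$ may a priori have zeros in $\Omega$. In the latter case the boundary term in \eqref{key} need not be zero, but it has the right sign.

\begin{proof}[Proof of Theorem \ref{main2}]
We first verify the hypothesis of Corollary \ref{radial}. If $c=0$, then $g_\e\equiv0$, and it follows from \eqref{key} with $A_\rho=\{0<\delta<\rho\}$.

Let $c\neq0$. Choose $\delta_0>0$ such that $u\geq\frac{|c|}2\delta^s$ in $\{\delta\leq\delta_0\}$, and put
\[
V=\{x\in\R^N:\delta(x)<\delta_0\},\qquad A_\rho=\{x\in\Omega\cap V:u(x)\leq\rho^s\}.
\]
These sets are admissible. We take $\rho$ so small that $u>\rho^s$ on $\partial V$. By definition,
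\[
\Lambda\bigl(g_\e(u)1_{A_\rho}\bigr)=\int_0^{\rho^s}g_\e(t)\int_{\R^{N-1}}S(x',t)\,dx'\,dt,\qquad
S(x',t)=\sum_Im_I\bigl(1_V(b)-1_V(a)\bigr).
\]
In view of \eqref{key}, it suffices to show that $S\geq0$ a.e.\ and $g_\e\leq0$.

\medskip\noindent\emph{The sign of $S$.} As $\mu$ is finite, for a.e.\ $(x',t)$ there are only finitely many chords. If there are any, list them from left to right as $(a_1,b_1),\dots,(a_n,b_n)$, with midpoints $m_1<\dots<m_n$. On the gaps $[b_i,a_{i+1}]$ and on the rays $(-\infty,a_1]$ and $[b_n,\infty)$ we have $u\leq t\leq\rho^s$, so none of them meets $\partial V$. Hence $1_V(b_i)=1_V(a_{i+1})$ and $1_V(a_1)=1_V(b_n)=1$. Summation by parts gives
\[
S(x',t)=\sum_{i=1}^{n-1}\bigl(1-1_V(b_i)\bigr)(m_{i+1}-m_i)\geq0.
\]

\noindent\emph{The sign of $g_\e$.} Fix $t>0$. Integrating first in $z'$, we get, with a constant $C>0$,
\[
g_\e(t)=C\int_0^\infty\frac{q(r)\,\theta(r)}{r^{1+2s}}\,dr,\qquad
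q(r)=2t-(t^{1/s}+\sigma r)^s-(t^{1/s}-\sigma r)_+^s,
\]
where $\theta(r)=(1+\e^2/r^2)^{-(1+2s)/2}$ is increasing. By concavity $q\geq0$ on $[0,t^{1/s}/\sigma]$, and afterwards $q$ decreases to $-\infty$. So there is $r_*>0$ with $q\geq0$ on $(0,r_*)$ and $q\leq0$ on $(r_*,\infty)$. In one dimension $\hl(r_+^s)=0$ on $(0,\infty)$, see \cite[Proposition 3.1]{RS}, which means that $\int_0^\infty q(r)r^{-1-2s}\,dr=0$. Thus
\[
g_\e(t)=C\int_0^\infty\frac{q(r)\bigl(\theta(r)-\theta(r_*)\bigr)}{r^{1+2s}}\,dr\leq0.
\]

For every $c$, Corollary \ref{radial} now shows that $\{u>0\}$ is a ball $B=B_R(0)\subset\Omega$. Suppose that $\Omega\neq B$. Being open, $\Omega$ then contains two points $x$ and $\lambda x$ with $|x|>R$ and $\lambda>1$. The equation at these points reads
\[
-\int_Bu(y)K(x-y)\,dy=f(0)=-\int_Bu(y)K(\lambda x-y)\,dy.
\]
This is impossible, since $|\lambda x-y|>|x-y|$ for all $y\in B$. Hence $\Omega=B=\{u>0\}$.
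\end{proof}

\end{document}
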